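\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sH}{\mathscr H}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sV}{\mathscr V}
\newcommand{\jw}{\mathfrak j}
\newcommand{\hc}{\hat c}
\newcommand{\st}[2]{\lceil #1\,;#2\rfloor}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Borcea--Voisin mirror symmetry for diagonal automorphisms]{Borcea--Voisin mirror symmetry for Landau--Ginzburg models with arbitrary diagonal automorphisms}
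\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Francis, Priddis and Schaug proved Borcea--Voisin mirror symmetry for Landau--Ginzburg models built from Calabi--Yau polynomials $x_0^2+f$ and the involution $x_0\mapsto-x_0$, and asked about automorphisms of higher order. We extend their theorem to all anti-symplectic diagonal involutions of invertible polynomials, with a mirror map that preserves the bidegree of each factor. For connected models of order at least three we show that no Borcea--Voisin model is a mirror in this sense. For products of cyclic covers, transposition already gives the wrong $h^{1,1}$, for all these orders in dimensions three and four and for odd prime order in all higher dimensions. For quotients defined by the twist map, in contrast, we prove a mirror theorem in every order.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry predicts that Calabi--Yau spaces come in pairs whose Hodge diamonds differ by a rotation. Given a construction of such spaces, one can ask whether it also produces their mirrors. Borcea \cite{Bo} and Voisin \cite{Vo} showed that this is usually so for the threefolds $(E\times S)/\sigma$, where $E$ is an elliptic curve, $S$ is a K3 surface, and $\sigma$ is an involution negating the volume form of each factor. The Berglund--H\"ubsch--Krawitz (BHK) construction \cite{BH,Kr} does the same for Landau--Ginzburg (LG) models. It sends an invertible polynomial $W$ with a group $\Gamma$ to a transposed pair $(W^T,\Gamma^T)$.

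Francis, Priddis and Schaug \cite{FPS} combined the two constructions. Let $W=W_1+W_2$, where $W_1=x_0^2+f_1$ and $W_2=y_0^2+f_2$ satisfy the Calabi--Yau condition. Let $J_1\times J_2\subset G\subset\SL_{W_1}\times\SL_{W_2}$, and let $\Sigma G$ be generated by $G$ and $(x_0,y_0)\mapsto(-x_0,-y_0)$. The BHK mirror of $(W,\Sigma G)$ is not of this form. Nevertheless, \cite[Theorem 1]{FPS} gives a bigraded isomorphism
\begin{equation}\label{e:FPS}
\sA_{W,\Sigma G}\cong\sB_{W^T,\Sigma G^T}
\end{equation}
between the A--model and B--model state spaces. Here $\Sigma G^T$ means $\Sigma(G^T)$.

This result concerns one shape of polynomial and one involution. We allow arbitrary invertible polynomials $W_i$ whose weights have an integral sum, and arbitrary diagonal symmetries $\sigma_1,\sigma_2$ of order $k$ modulo $G$ with determinants $e^{2\pi i/k}$ and $e^{-2\pi i/k}$. We call the resulting pair a Borcea--Voisin Landau--Ginzburg (BVLG) model of order $k$; see Definition~\ref{d:BV}. Each state has a bidegree in each of the two factors, and we call this pair of bidegrees its \emph{refined degree}. Our main result determines when the mirror is again a BVLG model.

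\begin{mainthm}\label{thm1}
Let $(W,\Sigma G)$ be a BVLG model of order $k$.
\begin{enumerate}
\item[(a)] If $k=2$, there are an explicit BVLG model $(W^\vee,\Sigma G^\vee)$ of order two and an isomorphism $\sA_{W,\Sigma G}\cong\sB_{W^\vee,\Sigma G^\vee}$ preserving the refined degree.
\item[(b)] If $k\ge3$ and the model is connected, there is no such isomorphism from $\sA_{W,\Sigma G}$ to the B--model of any BVLG model, of any order.
\end{enumerate}
\end{mainthm}

Connectedness is automatic for models of \emph{Calabi--Yau type}, meaning that $W_1$ and $W_2$ define Calabi--Yau hypersurfaces of positive dimensions $\hc_1$ and $\hc_2$. The polynomial $W^\vee$ is $W^T$ plus four squares. In the setting of \cite{FPS} four squares cancel, and we recover \eqref{e:FPS} with the finer grading. In general the mirror cannot be of Calabi--Yau type. For example, part (a) applies to a threefold with Hodge numbers $(61,1)$, which has no mirror among Borcea--Voisin threefolds.

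Part (b) uses the refined degree, and some such condition is needed, because the K3 surface obtained from $(E\times E)/\ZZ_3$ has a self-mirror Hodge diamond. From dimension three on, we can often see the failure in the Hodge numbers alone.

\begin{mainthm}\label{thm2}
Let $k\ge3$. Consider BVLG models of Calabi--Yau type with $W_1=x_0^k+f_1$, $W_2=y_0^k+f_2$ and $G=G_1\times G_2$, where $\sigma_1$ and $\sigma_2$ act only on $x_0$ and $y_0$.
\begin{enumerate}
\item[(a)] Suppose $\hc_1+\hc_2\ge3$. If $\hc_1+\hc_2\le4$, or $k$ is prime, or $k=4$, or $\min(\hc_1,\hc_2)=1$, then
\[
\dim\sA^{1,1}_{W,\Sigma G}>\dim\sB^{1,1}_{W^T,\Sigma G^T}.
\]
\item[(b)] For every $k\ge3$, one of these models has an A--model that is not isomorphic, as a bigraded space, to the B--model of any BVLG model with the same $\hc_1,\hc_2$, or of any BVLG model of Calabi--Yau type.
\end{enumerate}
\end{mainthm}

There is a second way to raise the order. One multiplies $x_0$ and $y_0$ by the \emph{same} root of unity and passes to a Calabi--Yau model of the quotient. These are the examples of Goto--Kloosterman--Yui \cite{GKY}, and \cite{FPS} asks whether mirror symmetry extends to them. It does. In Section~\ref{ss:allorders} we define the corresponding \emph{twist models} of type $(\ell,k)$, where $\ell$ is the order of the root of unity. They have reduced state spaces, which are the full state spaces when $\ell=2$.

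\begin{mainthm}\label{thm3}
Every twist model $(W,\Gamma)$ of type $(\ell,k)$ has an explicit dual twist model $(W^\dagger,\Gamma^\dagger)$ of type $(k,\ell)$, with an isomorphism $\sA^\red_{W,\Gamma}\cong\sB^\red_{W^\dagger,\Gamma^\dagger}$ preserving the refined degree.
\end{mainthm}

Section~\ref{s:LG} contains the definitions. In Section~\ref{s:twist} we prove Theorems~\ref{thm1} and~\ref{thm3}, and in Section~\ref{s:hodge} we prove Theorem~\ref{thm2}. Section~\ref{s:geom} gives the geometric consequences. In Section~\ref{s:alg} we show that the mirror in Theorem~\ref{thm1}(a) has the same B--model algebra as the BHK mirror.

\subsection{Related Work}
As in \cite{FPS}, our isomorphisms come from reducing to Krawitz's theorem by a twist map, and Theorem~\ref{t:twist} is modelled on the twist theorem proved there. Geometric versions of \eqref{e:FPS} are due to Artebani--Boissi\`ere--Sarti \cite{ABS} and, for more factors, to Chiodo--Kalashnikov--Veniani \cite{CKV}. All three papers require the shape $x_0^2+f$. Chiodo--Kalashnikov \cite{CK} prove a mirror theorem for the eigenspaces and fixed loci of a single hypersurface $x_0^k+f$. We use the same decomposition by cosets and eigenvalues in Section~\ref{s:hodge}.

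Dillies \cite{Di} computed the Hodge numbers of Borcea--Voisin threefolds and fourfolds of odd prime order and found that the mirror pairing is lost. Rohde \cite{Ro} and Cattaneo--Garbagnati \cite{CG} found threefolds of orders $3$, $4$ and $6$ without maximally unipotent monodromy. These works rest on the theory of automorphisms of K3 surfaces, which we do not use.

The geometric twist map of higher order is due to Hunt--Schimmrigk \cite{HS}. Using LG models with additional variables to supply missing mirrors goes back to Candelas--Derrick--Parkes \cite{CDP}. The idea behind Theorem~\ref{thm1}(a) is that a symmetry acts on the mirror through a character of the orbifold group (see \cite{HIS}), and that a character of order two can be traded for a covering involution (compare Kuznetsov--Perry \cite{KP}).

\section{Landau--Ginzburg models}\label{s:LG}

An \emph{invertible polynomial} $W$ in $N$ variables is a sum, in disjoint sets of variables, of chains $x_1^{a_1}x_2+\dots+x_{r-1}^{a_{r-1}}x_r+x_r^{a_r}$ with $r\ge1$ and loops $x_1^{a_1}x_2+\dots+x_r^{a_r}x_1$ with $r\ge2$. We require all $a_j\ge2$. It has degree one for unique weights $w_j\in(0,\frac12]$, and $w_j=\frac12$ only if $x_j^2$ is a monomial of $W$. Put
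\[
\theta_W=\sum_jw_j,\qquad \hc_W=\sum_j(1-2w_j).
\]

We write the group $G_W^{max}\subset(\QQ/\ZZ)^N$ of diagonal symmetries additively. The coordinates of $g$ are $g(x_j)\in[0,1)$, and their sum is $\age g$. The elements of integral age form $\SL_W$. The element $\jw_W=(w_1,\dots,w_N)$ generates the group $J_W$. When $W=W_1+W_2$, a subscript $i$ refers to the factor $W_i$.

\subsection{The A-- and B--model state spaces}
For $g\in G^{max}_W$, let $W_g$ be the restriction of $W$ to the $N_g$ variables fixed by $g$. It is again invertible. Let $\omega_g$ be the volume form in these variables, and put $\sH_g=\sQ_{W_g}\omega_g$, where $\sQ$ denotes the Milnor ring. We call $g$ \emph{narrow} if $N_g=0$, in which case $\sH_g=\CC$.

We use two standard facts. First, the residue pairing on $\sH_g$ is perfect and $G^{max}_W$--invariant, and it pairs degree $d$ with degree $N_g-d$. Here degrees include the volume form. Second, a nonzero homogeneous $m\in\sH_g$ satisfies
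\begin{equation}\label{e:range}
|2\deg m-N_g|\le\hc_{W_g}\le\hc_W.
\end{equation}
The lowest and highest degrees allowed by the first inequality are spanned by $\omega_g$ and $\Hess(W_g)\omega_g$, respectively. These two forms therefore have opposite characters.

For any $\Gamma\subset G_W^{max}$, both $\sA_{W,\Gamma}$ and $\sB_{W,\Gamma}$ are the vector space $\bigoplus_{g\in\Gamma}\sH_g^\Gamma$. A \emph{state} $\st mg$ is a nonzero monomial form $m$ in the sector $\sH_g$. As in \cite{FPS}, its A--bidegree is $(p,q_A)$ and its B--bidegree is $(p,q_B)$, where
\begin{equation}\label{e:deg}
\begin{aligned}
p&=\deg m+\age g-\theta_W,\\
q_A&=N_g-\deg m+\age g-\theta_W,\\
q_B&=\deg m+\age(-g)-\theta_W=\hc_W-q_A.
\end{aligned}
\end{equation}
If $W=W_1+W_2$, then $\st mg=\st{m_1}{g_1}\otimes\st{m_2}{g_2}$. The \emph{refined degree} $(p_1,q_1;p_2,q_2)$ consists of the bidegrees of the two factors. Their sum is the bidegree.

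\subsection{Berglund--H\"ubsch--Krawitz mirror symmetry}
Transposing the exponent matrix $A_W$ gives the polynomial $W^T$, which has the same $\theta$ and $\hc$. The formula $\langle h,g\rangle=hA_Wg^T$ defines a perfect pairing $G^{max}_{W^T}\times G^{max}_W\to\QQ/\ZZ$, and $\Gamma^T$ is the annihilator of $\Gamma$. We have
\begin{equation}\label{e:pair}
\langle\jw_{W^T},g\rangle\equiv\age g,\qquad\langle h,\jw_W\rangle\equiv\age h\pmod\ZZ.
\end{equation}
Let $\sH_{g,h}(W)$ be the part of $\sH_g$ with character $\langle h,\cdot\rangle$, and put $\delta(g)=\frac12(\age g-\age(-g))$.

The following theorem is due to Kreuzer \cite{Kre} and Krawitz \cite{Kr}. We use the form established in \cite[Section 4]{EGT}, which includes chains with a variable of weight $\frac12$. The dimensions below are denoted there by $\widehat m_{g,h}$.

\begin{thm}\label{t:kr}
We have $\dim\sH_{g,h}(W)=\dim\sH_{h,g}(W^T)$, and $\sH_{g,h}(W)$ is concentrated in degree $N_g/2+\delta(h)$.
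\end{thm}

\begin{cor}\label{c:kr}
For every $\Gamma\subset G^{max}_W$ there is a bigraded isomorphism $\sA_{W,\Gamma}\cong\sB_{W^T,\Gamma^T}$. If $W=W_1+W_2$, it can be chosen to preserve the refined degree.
\end{cor}

\begin{proof}
On $\sH_{g,h}(W)$ the formulas \eqref{e:deg} become
\[
p=\tfrac12\hc_W+\delta(g)+\delta(h),\quad q_A=\tfrac12\hc_W+\delta(g)-\delta(h),\quad q_B=\tfrac12\hc_W-\delta(g)+\delta(h).
\]
Exchanging $g$ and $h$ fixes $p$ and exchanges $q_A$ with $q_B$. The same holds in each factor. Now sum over $(g,h)\in\Gamma\times\Gamma^T$.
\end{proof}

\subsection{Borcea--Voisin models of any order}

\begin{defn}\label{d:BV}
A \emph{BVLG model of order} $k\ge2$ consists of a sum $W=W_1+W_2$ of invertible polynomials in disjoint variables, a group $J_1\times J_2\subset G\subset\SL_{W_1}\times\SL_{W_2}$, and elements $\sigma_i\in G^{max}_{W_i}$ with
\[
k\sigma_1,\,k\sigma_2\in G,\qquad \age\sigma_1\equiv-\age\sigma_2\equiv1/k\pmod\ZZ.
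\]
The group $\Sigma G\subset\SL_W$ is generated by $G$ and $\sigma=\sigma_1+\sigma_2$. The model is \emph{connected} if $\dim\sB^{0,0}_{W,G}=1$. It is of \emph{Calabi--Yau type} if $\theta_i=1$ and $\hc_i\ge1$ for $i=1,2$.
\end{defn}

\begin{rem}\label{r:c}
Either state space of a BVLG model, with its refined degree, determines $\hc_i$ as the maximum of $|p_i-q_i|$. The upper bound is \eqref{e:range} for the A--model, and follows for the B--model from Corollary~\ref{c:kr}. It is attained by $\st{\omega_0}0$ and $\st1{\jw_W}$, respectively. In the same way the bidegree determines $\hc_W$.
\end{rem}

\begin{lem}\label{l:CY}
Let $W$ be invertible with $\theta_W=1$ and $N\ge3$.
\begin{enumerate}
\item[(a)] If $g\in G_W^{max}$ and $\st mg$ is $J_W$--invariant, then $p+q_B$ is a nonnegative integer. It is $0$ only for $\st{\omega_0}0$. It is $1$ exactly when $g$ moves a single variable and $\deg m=1$, or $g$ is narrow and $N=3$.
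\item[(b)] The only narrow symmetry of age one is $\jw_W$.
\item[(c)] Some multiple of $\jw_W$ is narrow of age two.
\end{enumerate}
\end{lem}

\begin{proof}
We have $p+q_B=2\deg m+(N-N_g)-2$, and $\deg m$ is a positive integer unless $g$ is narrow. This gives (a). Narrow symmetries of age one give independent elements of $\sA^{0,0}_{W,\SL_W}\cong\sB^{0,0}_{W^T,J_{W^T}}$, which is one-dimensional by (a). This gives (b).

For (c), the integer $\age(t\jw_W)=t-\sum_j\lfloor tw_j\rfloor$ equals $1$ at $t=1$, increases by at most one at each step, and reaches $N-1$. At the first $t$ where it equals $2$, none of the terms $\lfloor tw_j\rfloor$ has just increased. Hence no $tw_j$ is an integer.
\end{proof}

By (a), a model of Calabi--Yau type is connected. By (c), it has narrow sectors $t\jw_1+\jw_2$ and $\jw_1+t'\jw_2$ of age three, so
\begin{equation}\label{e:h11}
\dim\sA^{1,1}_{W,\Sigma G}\ge2.
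\end{equation}

\section{The Twist Map}\label{s:twist}

Let $W=x_0^\ell+y_0^\ell+f$ with $\ell\ge2$ and $f$ invertible, and put $\rho=(\frac1\ell,\frac1\ell,0,\dots,0)$. Suppose that $\Gamma\subset G^{max}_W$ contains $\rho$ and an element $\gamma$ with $\gamma(x_0)=\frac1\ell$ and $\gamma(y_0)=0$. Let $\Gamma_{tw}\subset G_f^{max}$ be the subgroup of $\Gamma$ fixing $x_0$ and $y_0$.

The \emph{reduced state spaces} $\sA^\red_{W,\Gamma}$ and $\sB^\red_{W,\Gamma}$ are the sum of the sectors $\sH_g^\Gamma$ with $g\in\Gamma_{tw}\cup(\rho+\Gamma_{tw})$. We compute their degrees from the variables of $f$ alone. The motivation is that $[\CC^2/\rho]$ has $\ell-1$ twisted sectors, while its minimal resolution has only one exceptional curve. Corollary~\ref{c:geom} confirms that this is the right definition.

\begin{thm}\label{t:twist}
There are isomorphisms $\sA^\red_{W,\Gamma}\cong\sA_{f,\Gamma_{tw}}$ and $\sB^\red_{W,\Gamma}\cong\sB_{f,\Gamma_{tw}}$ preserving the bidegree in every summand of $f$. If $\ell=2$, the reduced state spaces are the full state spaces with their usual degrees.
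\end{thm}

\begin{proof}
The group $\Gamma$ is generated by $\Gamma_{tw}$, $\rho$ and $\gamma$, and $\ell\gamma\in\Gamma_{tw}$. Fix $g\in\Gamma_{tw}$. The $g$--sector of $(f,\Gamma_{tw})$ splits as $\bigoplus_{t=0}^{\ell-1}U_t$, where $\gamma$ has weight $-t/\ell$ on $U_t$.

The $\rho$--invariant forms of $x_0^\ell+y_0^\ell$ have the basis $x_0^{t-1}y_0^{\ell-t-1}dx_0dy_0$ with $1\le t\le\ell-1$, and $\gamma$ has weight $t/\ell$ on this form. So the $g$--sector of $(W,\Gamma)$ is $\bigoplus_{t\ne0}U_t$. The element $\rho+g$ moves both $x_0$ and $y_0$, so its sector is $U_0$. Summing over $g$ gives the isomorphisms.

Let $\ell=2$. An element outside $\Gamma_{tw}\cup(\rho+\Gamma_{tw})$ fixes exactly one of $x_0,y_0$. Then $\rho$ acts by $-1$ on its sector, which has no invariants. Finally, by \eqref{e:deg} a summand $x_0^2$ contributes $(0,0)$ to either bidegree, whether or not $x_0$ is fixed.
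\end{proof}

We need one more way to remove two squares. It is the state space form of Kn\"orrer periodicity \cite{Kn}.

\begin{lem}\label{l:cancel}
Let $W=u^2+v^2+f$. Suppose that $g(u)=g(v)$ for all $g\in\Gamma$, and that $\Gamma$ acts faithfully on the variables of $f$. Then $(W,\Gamma)$ and $(f,\Gamma)$ have the same state spaces, with the same bidegree in every summand of $f$.
\end{lem}

\begin{proof}
In each sector, $u^2+v^2$ contributes the single form $du\,dv$ or $1$. It is invariant and has bidegree $(0,0)$.
\end{proof}

\subsection{State space isomorphism for involutions}\label{ss:inv}
Let $(W,\Sigma G)$ have order two. Since $2\sigma_i\in G$, the characters $\chi_i(h)=\langle h,\sigma_i\rangle$ of $G^T$ take values in $\frac12\ZZ/\ZZ$. Define
\[
W_i^\vee=W_i^T+z_i^2+u_i^2,\qquad W^\vee=W_1^\vee+W_2^\vee.
\]
Extend $h\in G^T$ to a symmetry $h^\vee$ of $W^\vee$ by setting $h^\vee(z_i)=h^\vee(u_i)=\chi_i(h)$. Let $G^\vee=\{h^\vee:h\in G^T\}$, and let $\sigma_i^\vee$ be the involution $z_i\mapsto-z_i$.

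\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
We first check that these data form a BVLG model. By \eqref{e:pair}, the group $G^T$ contains both $\jw_{W_i^T}$ and lies in $\SL_{W_1^T}\times\SL_{W_2^T}$. Since $h^\vee(z_i)=h^\vee(u_i)$, we get $G^\vee\subset\SL_{W_1^\vee}\times\SL_{W_2^\vee}$. By \eqref{e:pair} again, $\chi_i(\jw_{W_j^T})$ is $\frac12$ if $i=j$ and $0$ otherwise. Hence $(\jw_{W_i^T})^\vee=\jw_{W_i^\vee}$ lies in $G^\vee$.

Apply Theorem~\ref{t:twist} with $\ell=2$ to the variables $z_1,z_2$, taking $\rho=\sigma^\vee$ and $\gamma=\jw_{W_1^\vee}$. The remaining polynomial is $W^T+u_1^2+u_2^2$. The remaining group consists of those $h\in G^T$ with $\chi_1(h)=\chi_2(h)$, acting on $u_1$ and $u_2$ by this common value. The condition on $h$ says that $\langle h,\sigma\rangle=0$, so this group is $(\Sigma G)^T$. Lemma~\ref{l:cancel} and Corollary~\ref{c:kr} now give
\[
\sB_{W^\vee,\Sigma G^\vee}\cong\sB_{W^T+u_1^2+u_2^2,(\Sigma G)^T}\cong\sB_{W^T,(\Sigma G)^T}\cong\sA_{W,\Sigma G}.
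\]
Each step preserves the refined degree.
\end{proof}

\begin{rem}
In the setting of \eqref{e:FPS} we have $\chi_1(h)=h(x_0)$ and $\chi_2(h)=h(y_0)$. Since $\sigma\notin G^T$, the group $\Sigma G^\vee$ acts faithfully on the variables other than $x_0,y_0,u_1,u_2$. Lemma~\ref{l:cancel} therefore removes $x_0^2+u_1^2$ and $y_0^2+u_2^2$. After renaming $z_1,z_2$ as $x_0,y_0$, what remains is $(W^T,\Sigma G^T)$. So Theorem~\ref{thm1}(a) contains \eqref{e:FPS}.
\end{rem}

\subsection{The obstruction in higher order}
In geometric terms, the class of a fibre of a Borcea--Voisin orbifold must be mirror to the volume form of one factor times the conjugate volume form of the other. This product is invariant only in order two.

\begin{proof}[Proof of Theorem~\ref{thm1}(b)]
Suppose that $\sA_{W,\Sigma G}\cong\sB_{W',\Sigma G'}$ preserves the refined degree. By Remark~\ref{r:c}, $\hc_i'=\hc_i$. The narrow sector $\jw_1'-\jw_2'$ has refined B--degree $(0,\hc_1;\hc_2,0)$. So $\sA_{W,\Sigma G}$ contains a state $\st mg$ with
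\[
N_{g_1}-2\deg m_1=\hc_1,\qquad 2\deg m_2-N_{g_2}=\hc_2.
\]
Thus equality holds throughout \eqref{e:range} in both factors. It follows that $g$ moves only variables of weight $\frac12$, that $m_1$ is a multiple of $\omega_{g_1}$, and that $m_2$ has the character opposite to that of $\omega_{g_2}$.

For a symmetry $\gamma$, let $\epsilon(\gamma)\in\frac12\ZZ/\ZZ$ be the sum of its coordinates on the variables moved by $g$. The invariance of $m$ says that
\begin{equation}\label{e:inv}
\age\gamma_1-\age\gamma_2\equiv\epsilon(\gamma)\pmod\ZZ\qquad\text{for all }\gamma\in\Sigma G.
\end{equation}
In particular $\epsilon$ vanishes on $G$. Taking $\gamma=\jw_i$ shows that $g$ negates an even number of variables in each factor. Hence $g\in\Sigma G\cap(\SL_{W_1}\times\SL_{W_2})=G$. The form $\omega_g$ is $G$--invariant, so $\st{\omega_g}g\in\sB^{0,0}_{W,G}$. Connectedness forces $g=0$, and so $\epsilon=0$. Now \eqref{e:inv} with $\gamma=\sigma$ gives $2/k\in\ZZ$, a contradiction.
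\end{proof}

\subsection{Twist models of any order}\label{ss:allorders}
Let $W_1=x_0^\ell+f_1$, $W_2=y_0^\ell+f_2$ and $f=f_1+f_2$. Let $\Gamma\subset G_W^{max}$ contain $\jw_1$, $\jw_2$ and $\rho$, and put $K=\Gamma_{tw}$. For an integer $k\ge2$, we call $(W,\Gamma)$ a \emph{twist model of type} $(\ell,k)$ if
\[
K\subset\SL_f\qquad\text{and}\qquad k\age g_1\in\ZZ\ \text{ for all }g\in K.
\]
Its dual has $W_1^\dagger=x_0^k+f_1^T$ and $W_2^\dagger=y_0^k+f_2^T$. The group $\Gamma^\dagger$ is generated by $K^T$, the element $\jw_1^\dagger=\jw_{W_1^\dagger}$, and the element $\rho^\dagger$ that acts by $\frac1k$ on $x_0,y_0$ and fixes the other variables.

\begin{proof}[Proof of Theorem~\ref{thm3}]
By \eqref{e:pair}, the conditions on $K$ say that $\jw_{f^T}$ and $k\jw_{f_1^T}$ lie in $K^T$. The first fact gives $\jw_2^\dagger=\jw_{f^T}+\rho^\dagger-\jw_1^\dagger\in\Gamma^\dagger$. The group $\Gamma^\dagger_{tw}$ is generated by $K^T$ and $k\jw_1^\dagger=k\jw_{f_1^T}$, so the second fact gives $\Gamma^\dagger_{tw}=K^T$.

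Conversely, $K$ contains $\jw_f=\jw_1+\jw_2-\rho$ and $\ell\jw_{f_1}=\ell\jw_1$. By \eqref{e:pair} the dual is therefore of type $(k,\ell)$. Theorem~\ref{t:twist} and Corollary~\ref{c:kr} give
\[
\sA^\red_{W,\Gamma}\cong\sA_{f,K}\cong\sB_{f^T,K^T}\cong\sB^\red_{W^\dagger,\Gamma^\dagger}.\qedhere
\]
\end{proof}

\section{Hodge Numbers in Higher Order}\label{s:hodge}

In this section we prove Theorem~\ref{thm2}. The hypotheses of part (a) are preserved by transposition. After exchanging $(W,G)$ with $(W^T,G^T)$ and applying Corollary~\ref{c:kr}, we must show that
\[
\Delta:=\dim\sB^{1,1}_{W,G_0}-\dim\sB^{1,1}_{W,\Sigma G}>0,\qquad\text{where }G_0=(\Sigma G^T)^T=\{g\in G:g(x_0)=g(y_0)\}.
\]
We may assume $\hc_1\le\hc_2$, so that $\hc_2\ge2$. Until Section~\ref{ss:ex}, bidegrees are B--bidegrees unless we say otherwise.

\subsection{One factor}
Let $\tau$ act by $\frac1k$ on $x_0$ and fix the other variables. For $s,t\in\ZZ/k$, let $\sV_{s,t}$ be the part of $\bigoplus_{g\in s\tau+G_1}\sH_g^{G_1}$ on which $\tau$ has weight $t/k$. We represent $s$ and $t$ by integers in $[0,k)$. Let $K_1\subset\SL_{f_1}$ be the subgroup of $G_1$ fixing $x_0$. Put
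\[
n_b=\dim\sB_{f_1,K_1}^{b/k,\,b/k},\qquad r_{s,t}=\text{the dimension of the part of $\sV_{s,t}$ with }p+q=1.
\]
Then $n_0\ge1$, and the map $g\mapsto-g$ shows that $r_{s,t}=r_{-s,t}$. A state of $\sV_{s,t}$ has $t\ne0$ exactly when its sector fixes $x_0$, and then it has the form $x_0^{t-1}dx_0\,m$. We write $\sV'_{s,t}$, $n_b'$ and $r'_{s,t}$ for the same objects attached to the second factor, where $\tau$ acts by $\frac1k$ on $y_0$. The next two lemmas apply to either factor.

\begin{lem}\label{l:one}
Let $s\neq0$.
\begin{enumerate}
\item[(a)] If $r_{s,t}\ne0$, then $k\mid st$.
\item[(b)] If $\hc_1\ge2$, then $r_{s,0}\le n_1$. If moreover $k\le6$, then $n_{k-1}+n_{k-2}\ge1$.
\item[(c)] If $\hc_1=1$, then $r_{s,t}=r_{s,-t}$, $n_2\ge1$, and $\sum_{s\ne0}r_{s,0}\le(k-1)n_1+2(k-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An element $g\in s\tau+G_1$ acts with weight $st/k$ on $\sV_{s,t}$, and it acts trivially on its own sector.

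(b) A state counted by $r_{s,0}$ lies in a sector that moves $x_0$. By Lemma~\ref{l:CY}(a) this sector is $s\tau$ and the form has degree one. The same form is a state of $(f_1,K_1)$ in the identity sector, of bidegree $(\frac1k,\frac1k)$.

For the second claim, use $\sB_{f_1,K_1}\cong\sA_{f_1^T,K_1^T}$ and $\jw=\jw_{f_1^T}\in K_1^T$. The polynomial $f_1^T$ has at least three variables, and its weights sum to $1-\frac1k$. If no weight is $\frac12$, then $2\jw$ is narrow and $p=q_A=\frac{k-1}k$. Otherwise the remaining weights sum to $\frac12-\frac1k\le\frac13$, so each is less than $\frac13$. Then $3\jw$ is narrow and $p=q_A=\frac{k-2}k$.

(c) For $t\ne0$, the number $r_{s,t}$ counts forms of degree one in sectors with $N_g=2$. The residue pairing preserves this degree and negates $t$. Next, $\hc_{f_1}=\frac2k$, so the Hessian of $f_1$ gives $n_2\ge1$.

For $t=0$ we have the states in (b) and the narrow sectors $(\frac ak,g')$. If $g'\in K_1$, then $g'$ is a narrow sector of $(f_1,K_1)$ of bidegree $(\frac1k,\frac1k)$, and $a$ takes $k-1$ values. Together with the states in (b), these contribute at most $(k-1)n_1$. If $g'\notin K_1$, then $g'$ is the restriction of a narrow element of $G_1$. That element has age $1$ or $2$, so it is $\pm\jw_1$ by Lemma~\ref{l:CY}(b). For each sign, the conditions $a\ne0$ and $s\ne0$ leave $k-2$ values of $a$.
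\end{proof}

For composite orders we need sharper information about K3 factors.

\begin{lem}\label{l:K3}
Let $\hc_1=2$, and put $T=\sum_{b=3}^{k-1}n_b$. Then $n_b=n_{k+2-b}$, and the following hold.
\begin{enumerate}
\item[(a)] If $k\ge8$, then $T\ge2$ and $\sum_{s,t\ne0}r_{s,t}^2\le\frac32k+8$.
\item[(b)] If $k=6$, then $T\ge1$, $r_{3,4}\le2$ and $r_{3,2}\le3$. If $r_{3,2}=3$, then $T\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
The symmetry of $n_b$ follows from the residue pairing and the map $g\mapsto-g$, since $\hc_{f_1}=\frac{k+2}k$.

Let $s,t\ne0$. By Lemma~\ref{l:CY}(a), a state counted by $r_{s,t}$ lies in a sector $g$ that moves a single variable $x_j$ with $j\in\{1,2,3\}$, and $g(x_j)=s/k$. Its form is $x_0^{t-1}M\omega_g$, where $M$ is a monomial in the two remaining variables and
\[
\deg M=w_j-\tfrac{t-1}k.
\]
For fixed $j$, the values of $s$ for which this $g$ lies in $s\tau+G_1$ form a subgroup of $\ZZ/k$, say of order $d\ge2$. Every exponent of $x_j$ in $W_1$ is divisible by $d$, so $w_j\le\frac1d$. The argument of Lemma~\ref{l:one}(a), applied to a generator, gives $d\mid t$. Also $t\le1+kw_j$. So for $k\ge6$ the number of pairs $(s,t)$ to which $x_j$ contributes is at most
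\[
\frac{(d-1)(k+d)}{d^2}\le\frac{k+2}4.
\]
This inequality is equivalent to $(d-2)(k(d-2)-2d)\ge0$.

At most one variable contributes for a given $s$. Indeed, suppose that $x_j$ and $x_{j'}$ both do, with sectors $g$ and $g'$. Invariance under $g-g'\in G_1$ forces $x_{j'}$ to divide $M$. Since $t\ge2$, this gives $w_{j'}<w_j$. By symmetry $w_j<w_{j'}$, which is impossible.

Next, $\deg M\le w_j-\frac1k\le1-\frac1k-w_j$, and the last number is the sum of the weights of the two remaining variables. So $M$ is a pure power, with one possible exception. If $w_j=\frac12$ and $(s,t)=(k/2,2)$, then $M$ may be the product of the two variables. Hence $r_{s,t}\le2$, except that $r_{k/2,2}\le3$. If $r_{s,t}\ge2$, both remaining variables occur among the monomials $M$, so $w_j$ is larger than both of their weights. This holds for at most one $j$. Therefore
\[
\sum_{s,t\ne0}r_{s,t}^2\le(4+1+1)\frac{k+2}4+5=\frac32k+8.
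\]

Let $k\ge8$. There are at least two integers $a\in[2,k-2]$ coprime to $k$. Lift each to an integer $\tilde a\equiv a\pmod k$ coprime to the order of $\jw_{W_1^T}$. Then $\tilde a\jw_{W_1^T}$ is narrow and differs from $\pm\jw_{W_1^T}$, so it has age two by Lemma~\ref{l:CY}(b). The narrow sector $\tilde a\jw_{f_1^T}$ of $\sA_{f_1^T,K_1^T}$ then has $p=q_A=\frac{k+1-a}k$. This gives $T\ge2$ and proves (a).

Let $k=6$. Then $T\ge1$ by Lemma~\ref{l:one}(b). If $r_{3,2}=3$, then $w_j=\frac12$, and the other two variables have a product of degree $\frac13$ and each has a power of degree $\frac13$. So both have weight $\frac16$, and all three quadratic monomials $M$ occur. Since $M/x_j$ and $x_j^2$ are $K_1$--invariant, so are the five quartic monomials in these variables. They are independent in $\sQ_{f_1}$, because the only relations of degree $\frac23$ are multiples of $\partial f_1/\partial x_j$, and these involve $x_j$. Thus $n_4\ge5$.
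\end{proof}

\subsection{Comparing the two B--models}
Let $\mu_a$ be the number of monomials $x_0^iy_0^j$ with $i+j=a$ and $0\le i,j\le k-2$. Thus $\mu_a=a+1$ for $0\le a\le k-2$, while $\mu_{k-1}=k-2$ and $\mu_k=k-3$.

\begin{lem}\label{l:compare}
We have $\Delta\ge S-D$, where
\[
S=\sum_{\substack{a+b+c=k\\a,b,c\ge0}}\mu_an_bn_c'-n_k-n_k'-n_1'\sum_{s\ne0}r_{s,0},\qquad
D=\sum_{s,t\ne0}r_{s,t}(r'_{s,t}-r'_{s,-t}).
\]
\end{lem}

\begin{proof}
Since $G$ is a product, $\sB_{W,\Sigma G}=\bigoplus_{s,t}\sV_{s,t}\otimes\sV'_{-s,t}$. In a state of bidegree $(1,1)$, the total degrees $p+q$ of the two factors are $(2,0)$, $(0,2)$ or $(1,1)$.

By Lemma~\ref{l:CY}(a), a factor of total degree $0$ is the volume form, which has $(s,t)=(0,1)$. The other factor is then $dx_0$ or $dy_0$ times a state of $(f_i,K_i)$ of bidegree $(1,1)$. In the third case $s\ne0$, because $\hc_2\ge2$ and so the second sector moves exactly one variable. Using Lemma~\ref{l:one}(b), we get
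\[
\dim\sB^{1,1}_{W,\Sigma G}\le n_k+n_k'+n_1'\sum_{s\ne0}r_{s,0}+\sum_{s,t\ne0}r_{s,t}r'_{s,t}.
\]

The group $G_0$ is generated by $K_1\times K_2$ and $\jw_W$. Its sectors fixing $x_0$ and $y_0$ form the $\jw_W$--invariant part of
\[
\sQ_{x_0^k+y_0^k}\,dx_0dy_0\otimes\sB_{f_1,K_1}\otimes\sB_{f_2,K_2}.
\]
Every state of bidegree $(1,1)$ in this product is invariant, since $\deg m=p-\age g+2$ is an integer. These sectors contribute at least $\sum\mu_an_bn_c'$.

Now let $s,t\ne0$. Take basis states $\st{x_0^{t-1}dx_0\,m_1}{g_1}$ and $\st{y_0^{k-t-1}dy_0\,m_2}{g_2}$ counted by $r_{s,t}$ and $r'_{s,-t}$. Let $g$ be obtained from $g_1+g_2$ by setting $g(x_0)=g(y_0)=1-s/k$. Then $g\in G_0$. The form $x_0^{t-1}y_0^{k-t-1}dx_0dy_0$ is $G_0$--invariant of degree one, and hence so is $m_1m_2$. The element $g$ moves four variables and has age two. So $\st{m_1m_2}g$ has bidegree $(1,1)$. These states are independent and lie in sectors that move $x_0$. They contribute a further $\sum_{s,t\ne0}r_{s,t}r'_{s,-t}$.
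\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
Suppose first that $\hc_1=1$. Then $D=0$ by Lemma~\ref{l:one}(c). In $S$, the terms $(b,c)=(k,0),(0,k)$ are at least $n_k+n_k'$. The terms $(b,c)=(0,1),(1,1),(2,1)$ are at least
\[
n_1'\big((k-2)+(k-1)n_1+(k-2)\big)\ge n_1'\sum_{s\neq0}r_{s,0}.
\]
The term $(b,c)=(2,0)$ is positive, so $\Delta>0$.

Now let $\hc_1\ge2$. By Lemma~\ref{l:one}(b), the terms $(k,0),(0,k),(1,1)$ are at least the negative terms of $S$. Hence
\begin{equation}\label{e:S}
S\ge k-3+\sum_{b=1}^{k-1}\mu_{k-b}(n_b+n_b').
\end{equation}
This is positive for $k\ge4$, and it is positive for $k=3$ by Lemma~\ref{l:one}(b). If $k$ is prime, then $D=0$ by Lemma~\ref{l:one}(a). If $k=4$, only $t=2$ can occur in $D$, and again $D=0$.

It remains to treat $\hc_1=\hc_2=2$ with $k=6$ or $k\ge8$. For $3\le b\le k-1$ we have $\mu_{k-b}+\mu_{b-2}=k$. So \eqref{e:S} and the symmetry $n_b=n_{k+2-b}$ give
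\[
S\ge k-3+\tfrac k2(T+T').
\]
If $k\ge8$, Lemma~\ref{l:K3}(a) and the Cauchy--Schwarz inequality give $D\le\frac32k+8<3k-3\le S$. If $k=6$, then $S\ge9$, and
\[
D=(r_{3,2}-r_{3,4})(r'_{3,2}-r'_{3,4})\le9.
\]
Equality here requires $r_{3,2}=3$, and in that case $S>9$ by Lemma~\ref{l:K3}(b).
\end{proof}

\begin{rem}
The argument works whenever $D\le0$. We do not know whether a numerical coincidence can make \eqref{e:FPS} hold for some composite $k\ge6$ in dimension at least five, or for some $k\ge3$ and non-product $G$ in dimension at least three. By Theorem~\ref{thm1}(b), such an isomorphism could not preserve the refined degree.
\end{rem}

\subsection{Models without a Borcea--Voisin mirror}\label{ss:ex}

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
Take $W_2=y_0^k+y_1^{2k}+\dots+y_{2k-2}^{2k}$ and
\[
W_1=\begin{cases}x_0^k+\dots+x_{k-1}^k&\text{if $k$ is odd},\\
x_0^k+\dots+x_{k-3}^k+x_{k-2}^{k/2}&\text{if $k$ is even}.\end{cases}
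\]
Then $\hc_1$ is odd and $\hc_1\le k-2<\hc_2$. Let $G_i=\SL_{W_i}$. Then $\Sigma G=\SL_W$, so $\sB_{W,\Sigma G}\cong\sA_{W,J_W}$. We claim that this space vanishes in bidegree $(d,d)$ for all odd $d\le\hc_1$. Consider the sector $t\jw_W$ with $0\le t<2k$.
\begin{itemize}
\item If $t=0$, then $p+q_A=\hc_1+\hc_2>2\hc_1$.
\item If $t\ge k$, each of $y_1,\dots,y_{2k-2}$ contributes $(t-1)/k$ to $p+q_A$, and the other variables contribute nonnegatively. So $p+q_A>2k-4\ge2\hc_1$.
\item If $k$ is even and $t=k/2$, only $x_{k-2}$ is fixed, and there are no invariant forms.
\item If $k$ is even and $k/2<t<k$, the sector is narrow with $p=2t-3>\hc_1$.
\item In all other cases the sector is narrow, and $p=2t-2$ is even.
\end{itemize}
This proves the claim.

Suppose that $\sA_{W,\Sigma G}\cong\sB_{W',\Sigma G'}$ as bigraded spaces. By Remark~\ref{r:c} and \eqref{e:deg}, also $\sB_{W,\Sigma G}\cong\sA_{W',\Sigma G'}$. The narrow sector $\jw_2'-\jw_1'$ has A--bidegree $(\hc_1',\hc_1')$, so $\hc_1'\ne\hc_1$ by the claim. The claim for $d=1$ and \eqref{e:h11} show that $(W',\Sigma G')$ is not of Calabi--Yau type.
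\end{proof}

\section{A Geometric View}\label{s:geom}

Write $X_W$ for the hypersurface $W=0$ in weighted projective space. A tilde denotes the quotient of a group by its grading elements.

\subsection{Quotients of any order}
Let $(W,\Gamma)$ be a twist model with $\theta_f=1$ and $n=\hc_f\ge1$. The factors $X_{W_i}$ need not be Calabi--Yau. Put
\[
Z=[X_{f_1-f_2}/\widetilde K],\qquad Z^\dagger=[X_{f_1^T-f_2^T}/\widetilde{K^T}].
\]
These are Calabi--Yau orbifolds of dimension $n$. The twist constructions of \cite{HS,GKY} with invertible polynomials are of this form.

\begin{cor}\label{c:geom}
The orbifolds $Z$ and $Z^\dagger$ are birational to $(X_{W_1}\times X_{W_2})/\widetilde\Gamma$ and $(X_{W_1^\dagger}\times X_{W_2^\dagger})/\widetilde{\Gamma^\dagger}$, respectively. Their Chen--Ruan cohomology satisfies
\[
H^{p,q}_{CR}(Z;\CC)\cong(\sA^\red_{W,\Gamma})^{p,q}\cong H^{p,n-q}_{CR}(Z^\dagger;\CC).
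\]
\end{cor}

\begin{proof}
On the dense open set $x_0y_0\ne0$, rescale so that $x_0=y_0=1$. An element of $\Gamma\cdot(\CC^*)^2$ preserving this normalization preserves $W_1$ and $W_2$, so it lies in $K$. The open set is therefore $\{f_1=f_2=-1\}/K$. Rescaling identifies the dense open set $f_1\ne0$ of $Z$ with the same quotient. The dual model is treated in the same way.

The theorem of Chiodo--Ruan \cite{CR} states that $H^{p,q}_{CR}([X_F/\widetilde H];\CC)\cong\sA^{p,q}_{F,H}$ when $\theta_F=1$ and $\jw_F\in H$. The sign in $f_1-f_2$ can be removed by a diagonal change of variables. The isomorphisms now follow from Theorems~\ref{t:twist} and~\ref{thm3} and from \eqref{e:deg}.
\end{proof}

This links the two ways of raising the order. Take a BVLG model of Calabi--Yau type and even order $k$, with $W_1=x_0^2+f_1$ and $W_2=y_0^2+f_2$. If $\Sigma G$ contains $(x_0,y_0)\mapsto(-x_0,-y_0)$, it is a twist model of type $(2,k)$. For $k>2$ it has no BVLG mirror in the sense of Theorem~\ref{thm1}, but it has the geometric mirror $Z^\dagger$, which is a twist quotient of order $k$.

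An example with $k=6$ is the threefold given by
\[
W_1=x_0^2+x_1^3+x_2^6,\quad W_2=y_0^2+y_1^3+y_2^{12}+y_3^{12},\quad \sigma_1=(\tfrac12,\tfrac23,0),\quad\sigma_2=(\tfrac12,\tfrac13,0,0)
\]
and $G=J_1\times J_2$. In its mirror, the elliptic curve is replaced by the genus four curve $x_0^6+x_1^3+x_2^6=0$.

\subsection{A threefold with no geometric Borcea--Voisin mirror}
Let $W_1=x_0^2+x_1^4+x_2^4$, $W_2=y_0^4+\dots+y_3^4$ and $G=J_1\times\SL_{W_2}$. Let $\sigma_1$ and $\sigma_2$ negate $x_0$ and $y_0$. This model has order two and is not covered by \eqref{e:FPS}.

The K3 factor has twenty $\sigma_2$--invariant classes of bidegree $(1,1)$, namely nineteen narrow sectors and $y_0y_1y_2y_3\omega_0$. Its anti-invariant classes are $\omega_0$ and $(y_0y_1y_2y_3)^2\omega_0$. The coset of $\sigma_2$ contributes ten narrow sectors of age $\frac32$, ten of age $\frac52$, and nothing else. The coset of $\sigma_1$ contributes four states of bidegree $(\frac12,\frac12)$. Hence
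\[
\dim\sA^{1,1}_{W,\Sigma G}=1+20+4\cdot10=61,\qquad\dim\sA^{2,1}_{W,\Sigma G}=1.
\]
By \eqref{e:h11}, no model of Calabi--Yau type is mirror to this one. So the larger class of Definition~\ref{d:BV} is needed in Theorem~\ref{thm1}(a).

The second factor of our mirror is $y_0^4+\dots+y_3^4+z_2^2+u_2^2$. The fixed locus of $z_2\mapsto-z_2$ is the quartic double solid, whose Hodge number $h^{2,1}=10$ matches the ten narrow sectors of each age above.

\section{The B--model Algebra}\label{s:alg}

A model of order two now has two mirrors, the BHK mirror and the BVLG mirror. In \cite[Section 5]{FPS} the even parts of the two B--models are compared using Krawitz's product. We compare them in all degrees using the Hochschild product (see \cite{Sh}). We make no claim about the A--model product. Let $\MF_\Gamma(W)$ be the idempotent complete $\ZZ_2$--graded dg category of $\Gamma$--equivariant matrix factorizations.

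\begin{thm}
For every BVLG model of order two, $\MF_{\Sigma G^\vee}(W^\vee)\simeq\MF_{(\Sigma G)^T}(W^T)$. In particular, the Hochschild cohomology algebras of the two mirrors are isomorphic.
\end{thm}

\begin{proof}
We use equivariant Kn\"orrer periodicity \cite{Kn,Hi}. It says that if a finite group preserves $F$ and acts on new variables $\xi,\eta$ by inverse characters, then tensoring with the Koszul factorization $\kappa=(\xi,\eta)$ identifies the equivariant categories of $F$ and $F+\xi\eta$.

Put $\Gamma=\Sigma G^\vee$, $F=W^T+u_1^2+u_2^2$ and $\xi,\eta=z_1\pm\sqrt{-1}\,z_2$. In the notation of Section~\ref{ss:inv}, the subgroup $\Gamma_0=\Gamma_{tw}\times\langle\rho\rangle$ has index two in $\Gamma$, and $\gamma\notin\Gamma_0$. Periodicity gives $\MF_{\Gamma_0}(W^\vee)=\mathcal C_+\oplus\mathcal C_-$. The summands are orthogonal copies of $\MF_{\Gamma_{tw}}(F)$, indexed by the characters of $\langle\rho\rangle$.

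The element $\gamma$ sends $(\xi,\eta)$ to $(-\eta,-\xi)$. So it sends $\kappa$ to $\kappa[1]$ twisted by the nontrivial character of $\langle\rho\rangle$, and it exchanges $\mathcal C_+$ and $\mathcal C_-$. For $P,Q\in\mathcal C_+$, induction to $\Gamma$ therefore satisfies
\[
\Hom(\Ind P,\Ind Q)\simeq\Hom(P,Q\oplus\gamma^*Q)\simeq\Hom(P,Q).
\]
Every $\Gamma$--equivariant object is a summand of an induced object, and $\Ind\gamma^*Q\cong\Ind Q$. So $\Ind\colon\mathcal C_+\to\MF_\Gamma(W^\vee)$ is an equivalence. Finally, $\Gamma_{tw}\cong(\Sigma G)^T$ acts on $u_1$ and $u_2$ by a common sign, and periodicity removes $u_1^2+u_2^2$.
\end{proof}

\end{document}
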